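\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Stretching rigid plane graphs by vertex splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Orden, Santos, Servatius and Servatius
that the generically rigid plane graphs are exactly those that can be stretched
to pseudo-triangulations.

The stretching is built by induction, in two steps: finding an edge whose
contraction preserves rigidity, and undoing the contraction in the drawing
without changing the number of corners of any face. The converse is a count of
angles. From rigidity theory we assume only Laman's theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pseudo-triangulations give a geometric description of the planar graphs that
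are rigid. Streinu~\cite{streinu} showed that pointed pseudo-triangulations are
minimally rigid, and Haas et al.~\cite{haas} showed that every minimally rigid
plane graph can be drawn as one. The general statement is due to Orden, Santos,
Servatius and Servatius~\cite{osss}, and our purpose is to give it a simple
proof:

\begin{theorem}
\label{thm:main}
Let $G$ be a plane graph with at least three vertices. Each of the following
properties implies the other:
\begin{enumerate}
\item $G$ is generically rigid in the plane.
\item $G$ can be stretched to a pseudo-triangulation, keeping its embedding and
its outer face.
\end{enumerate}
\end{theorem}

The proof of (1)$\Rightarrow$(2) in~\cite{osss} first decides which angles are
to be reflex. This is done by inserting vertices one at a time, with a long case
analysis to maintain an inequality for every set of vertices. The resulting
labelling is then realized through the directed version of Tutte's embedding
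theorem from~\cite{haas}; see also~\cite[Section~7]{survey}. The implication
(2)$\Rightarrow$(1) is quoted there from Orden and Santos~\cite{os}. Our proof
of Theorem~\ref{thm:main} uses neither labellings nor Tutte's theorem. We
contract an edge, draw the smaller graph, and pull the two endpoints slightly
apart.

For minimally rigid graphs this strategy is known. Fekete, Jord\'an and
Whiteley~\cite{fjw} generated them, in the plane, by vertex splits, and proposed
this as a tool for pseudo-triangulations. Cruickshank and Schulze~\cite{cs} used
constructions of the same kind for symmetric pointed pseudo-triangulations.
Contraction also underlies Wood's proof~\cite{wood} of the F\'ary--Wagner
theorem. What we add is that redundant edges need no treatment of their own. A
split can be drawn whether or not the vertex is pointed, and, in the absence of
separating triangles, the edge to contract can be chosen by looking at a single
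minimally rigid spanning subgraph.

Section~\ref{sec:rigidity} fixes the terminology and proves
(2)$\Rightarrow$(1). Section~\ref{sec:split} shows how to undo a contraction,
and Section~\ref{sec:contract} finds the edge to contract, completing the proof.
In Section~\ref{sec:cpt} we recover the further equivalent condition, in terms
of labellings, that appears in the detailed form of the theorem
in~\cite{osss}.

\section{Pseudo-triangulations are rigid}
\label{sec:rigidity}

All graphs are simple. By a \emph{drawing} we mean a non-crossing straight-line
embedding with no three vertices collinear. Each of its angles is either
\emph{convex} (less than $\pi$) or \emph{reflex}, and a vertex with a reflex
angle is \emph{pointed}. A \emph{pseudo-triangle} is a simple polygon with
exactly three convex angles. A \emph{pseudo-triangulation} is a drawing whose
outer face is the exterior of a convex polygon and whose bounded faces are
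pseudo-triangles. To \emph{stretch} a connected plane graph is to find a drawing
with the same cyclic order of edges at each vertex and the same outer face.

We say \emph{rigid} for generically rigid in the plane: when the vertices are
placed generically, every infinitesimal motion is trivial. Write $i(X)$ for the
number of edges spanned by a vertex set $X$. A graph is \emph{sparse} if
$i(X)\le 2|X|-3$ whenever $|X|\ge2$. A set attaining equality in a sparse graph
is \emph{tight}, and a \emph{Laman graph} is a sparse graph whose whole vertex
set is tight. Laman's theorem~\cite{laman} says that a graph with at least two
vertices is rigid if and only if it has a spanning Laman subgraph.

Edges and triangles, which we identify with their vertex sets, are tight. A
Laman graph with $n\ge3$ vertices is $2$-connected, since two sets of size at
least two that share exactly one vertex span together at most $2(n+1)-6$ edges.
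Hence the faces of a rigid plane graph with $n\ge 3$ are bounded by cycles. We
need two standard counts.

\begin{lemma}
\label{lem:union}
If $X$ and $Y$ are tight sets in a sparse graph and $|X\cap Y|\ge2$, then
$X\cup Y$ is tight and no edge joins $X\setminus Y$ to $Y\setminus X$.
\end{lemma}

\begin{proof}
If there are $d$ such edges, then
\[
i(X\cup Y)=i(X)+i(Y)-i(X\cap Y)+d\ge 2|X\cup Y|-3+d. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:count}
A connected drawing with $n\ge2$ vertices, $x$ of them non-pointed, has
$m\le 2n-3+x$ edges. For a pseudo-triangulation, equality holds.
\end{lemma}

\begin{proof}
Of the $2m$ angles, $n-x$ are reflex. Each of the $m-n+1$ bounded faces has at
least three convex angles, found at the vertices of its convex hull. Thus
$2m\ge (n-x)+3(m-n+1)$. A pseudo-triangulation has no further convex angles.
\end{proof}

The next statement was first proved in~\cite{os}. We obtain it from the
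decomposition into rigid components familiar from Lov\'asz and
Yemini~\cite{ly}.

\begin{prop}
\label{prop:rigid}
The graph $G$ of a pseudo-triangulation is rigid.
\end{prop}

\begin{proof}
Let $L$ be a maximal sparse spanning subgraph of $G$, and let $X_1,\dots,X_k$ be
the maximal tight sets of $L$. By Lemma~\ref{lem:union}, two of them share at
most one vertex. Every edge of $G$ lies in one of them: an edge of $L$ is itself
tight, and adding any other edge to $L$ would violate sparsity. So the induced
subgraphs $H_j=G[X_j]$ partition the edges of $G$, and each is a single edge or
is $2$-connected. Let $H_j$ have $m_j$ edges and, as a drawing in its own right,
$x_j$ non-pointed vertices. These vertices are non-pointed in $G$ as well.

No vertex $v$ is non-pointed in two of the subgraphs, say in $H_1$ and $H_2$.
Otherwise both are $2$-connected, so $H_2-v$ lies in a single face of $H_1$, and
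this face has a single angle at $v$. That angle is convex and contains all the
edges of $H_2$ at $v$, which makes $v$ pointed in $H_2$.

Therefore $\sum x_j\le x$, where $n,m,x$ refer to $G$, and
Lemma~\ref{lem:count} gives
\begin{equation}
\label{eq:rank}
|E(L)|=\sum_j(2|X_j|-3)\ge\sum_j(m_j-x_j)\ge m-x=2n-3 .
\end{equation}
So $L$ is a spanning Laman subgraph of $G$.
\end{proof}

\section{Vertex splits can be stretched}
\label{sec:split}

We write $G/uv$ for the graph obtained by contracting the edge $uv$ and merging
parallel edges. Call an edge of a plane graph \emph{collapsible} if it lies in
at least one triangle, and every triangle containing it is the boundary of a
bounded face. In that case $G/uv$ is again a plane graph: the one or two
triangles on $uv$ collapse to edges, and all other faces, including the outer
one, survive.

\begin{lemma}
\label{lem:split}
Let $uv$ be a collapsible edge of a $2$-connected plane graph $G$ with at least
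four vertices. If $G/uv$ can be stretched to a pseudo-triangulation, then so
can~$G$.
\end{lemma}

\begin{proof}
Let $uvw$ be a triangular face on $uv$, and let $F$ be the face on the other
side of $uv$, with boundary $\dots,a,u,v,b,\dots$. Either $F$ is a triangle, and
then it is bounded and $a=b\ne w$, or else $a\ne b$.

Draw $G/uv$ as a pseudo-triangulation, and let $z$ be the contracted vertex. The
edges inherited from $u$ span a closed sector $S_u$ with apex $z$, running from
the ray $zw$ to the ray $za$. Those inherited from $v$ span a sector $S_v$,
running in the opposite sense from $zw$ to $zb$. (For a vertex of degree two the
sector is just a ray.) The sectors have disjoint interiors, and neither has
angle exactly $\pi$. Exchanging the names $u$ and $v$ if necessary, we assume
that the angle of $S_v$ is less than~$\pi$.

Let $r$ be the ray obtained by turning $zb$ about $z$ through a small angle
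$\delta>0$:
\begin{enumerate}
\item[(a)] into $S_v$, if $F$ is a triangle;
\item[(b)] away from $S_v$ and into $F$, otherwise.
\end{enumerate}
Put $u$ at $z$, put $v$ on $r$ at distance $\varepsilon$ from $z$, and leave the
other vertices in place; see Figure~\ref{fig:split}. We take first $\delta$ and
then $\varepsilon$ sufficiently small. In particular, no three vertices are
collinear.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[gray!20] (0,0) -- (90:1.3) arc (90:-14.7:1.3) -- cycle;
\coordinate (u) at (0,0);      \coordinate (v) at (0.7,0.05);
\coordinate (w) at (0,1.8);    \coordinate (c) at (1.5,1.1);
\coordinate (b) at (1.9,-0.5); \coordinate (p) at (-1.5,0.9);
\coordinate (q) at (-0.9,-1.1);
\draw[dashed] (u)--(c);
\draw[thick] (u)--(w) (u)--(p) (u)--(q) (u)--(b) (u)--(v)
             (v)--(w) (v)--(c) (v)--(b);
\foreach \t in {u,v,w,c,b,p,q} \fill (\t) circle (1.6pt);
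\node at (-0.3,-0.08) {$u$}; \node at (1.0,0.13) {$v$};
\node[above] at (w) {$w$};   \node[below] at (b) {$a=b$};
\node at (0.2,-1.6) {(a)};
\end{scope}
\begin{scope}[xshift=5.4cm]
\fill[gray!20] (0,0) -- (90:1.3) arc (90:-14.7:1.3) -- cycle;
\coordinate (u) at (0,0);      \coordinate (v) at (0.6,-0.45);
\coordinate (w) at (0,1.8);    \coordinate (c) at (1.5,1.1);
\coordinate (b) at (1.9,-0.5); \coordinate (p) at (-1.5,0.9);
\coordinate (q) at (-0.9,-1.1);
\draw[dashed] (u)--(c) (u)--(b);
\draw[thick] (u)--(w) (u)--(p) (u)--(q) (u)--(v)
             (v)--(w) (v)--(c) (v)--(b);
\foreach \t in {u,v,w,c,b,p,q} \fill (\t) circle (1.6pt);
\node at (-0.3,-0.08) {$u$}; \node[below] at (v) {$v$};
\node[above] at (w) {$w$};   \node[below] at (b) {$b$};
\node[left] at (q) {$a$};    \node at (0,-0.9) {$F$};
\node at (0.2,-1.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two placements of $v$. The sector $S_v$ is shaded, and the dashed
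segments are former edges of $G/uv$.}
\label{fig:split}
\end{figure}

\emph{There are no crossings.} Let $S$ be $S_v$ in case (a), and $S_v$ widened
as far as $r$ in case (b). It is a sector of angle less than $\pi$ containing
$v$ and all its neighbors. So an edge $vc$ with $c\ne u$ lies in
$S\setminus\{z\}$. Apart from $uv$, the only edges at $u$ that meet this set are
$uw$ and, in case (a), $ub$. They lie on boundary rays of $S$ that do not
contain $v$, so $vc$ can meet them only at $c$. The remaining pairs of edges do
not cross, by continuity: as $\varepsilon\to0$, the edge $vc$ tends to $zc$ and
$uv$ shrinks to $z$.

\emph{The cyclic orders are those of $G$.} At $u$, the edge $uv$ comes between
$uw$ and $ua$, on the side of $S$. At $v$, the neighbors from $w$ to $b$ appear
in the order in which they were seen from $z$. The vertex $u$ comes between $b$
and $w$, because the direction opposite to $r$ is not a direction of $S$. At
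$w$, and at $b$ in case (a), the edge to $v$ lies next to the edge to $u$, on
the side of $S$. Nothing changes at the other vertices.

\emph{The faces have the right shape.} The triangles on $uv$ are
pseudo-triangles. In the other faces, every angle tends to the corresponding
angle of $G/uv$ as $\varepsilon\to0$, except for the angles of $F$ at $u$ and
$v$ in case (b). The one at $u$ is the former angle of $F$ at $z$ diminished by
$\delta$, so it is of the same type. The one at $v$ tends to $\pi+\delta$, so it
is reflex. Thus every face of $G/uv$ keeps its number of convex angles. The
outer face of $G$ has none, so it is drawn as the exterior of a convex polygon,
and every other face has three.
\end{proof}

\section{Obtaining an edge to contract}
\label{sec:contract}

The following lemma is a variant of the contraction theorem of~\cite{fjw}, where
the idea of studying the tight sets that block a contraction also originates.
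The set $\Delta$ will serve to keep the edge off a triangular outer face.

\begin{lemma}
\label{lem:contract}
Let $L$ be a plane Laman graph with at least four vertices, and let $\Delta$ be
a set of three vertices. Then some edge $e\not\subseteq\Delta$ lies in a
triangle and is such that $L/e$ is a Laman graph.
\end{lemma}

\begin{proof}
A plane Laman graph on $k\ge3$ vertices has $k-1$ faces, of total length
$4(k-1)-2$, so at least two of its faces are triangles. Hence every tight set of
$L$ with at least three vertices contains a triangle, and $L$ itself has at
least two triangles.

For an edge $e$ of a triangle $T$, let $B(T,e)$ be the union of all tight sets
that contain $e$ but not the third vertex of $T$. By Lemma~\ref{lem:union} it is
tight. Moreover:
\begin{itemize}
\item[($*$)] For a fixed $T$, any two of the three sets $B(T,e)$ share only one
vertex.
\end{itemize}
Indeed, if $T=uvw$, then the edge $uw$ joins $B(T,uv)\setminus B(T,vw)$ to
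$B(T,vw)\setminus B(T,uv)$, and Lemma~\ref{lem:union} applies.

We claim that some triangle other than $\Delta$ has two edges $e$ with
$B(T,e)=e$. Consider those sets $B(T,e)$ that have at least three vertices and
do not contain $\Delta$. If there are none, then by ($*$) any triangle other
than $\Delta$ will do. Otherwise, let $B=B(uvw,uv)$ be a smallest one, and take
a triangle $T'\subseteq B$. Note that $T'\ne\Delta$. By ($*$), two of the edges
$e'$ of $T'$ are such that $B'=B(T',e')$ does not contain $uv$. Take either of
them, and say $u\notin B'$. The sets $B$ and $B'$ share $e'$, so
Lemma~\ref{lem:union} applies to them. It shows that $w\notin B'$, since
otherwise $uw$ would join $B\setminus B'$ to $B'\setminus B$. It also shows that
$B\cup B'$ is tight. As this set contains $uv$ but not $w$, the definition of
$B$ gives $B'\subseteq B$, and the inclusion is strict because $u\notin B'$. The
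minimality of $B$ now forces $B'=e'$, proving the claim.

At most one of the two edges given by the claim lies in $\Delta$. So we have a
triangle $T=uvw$ with an edge $e=uv\not\subseteq\Delta$ such that every tight
set properly containing $e$ contains $w$. In particular, $w$ is the only common
neighbor of $u$ and $v$, and $L/e$ has one vertex and two edges fewer than $L$.

To see that $L/e$ is sparse, it is enough to consider a set $Z$ with $|Z|\ge2$
that contains the contracted vertex. It comes from a set $X\supsetneq e$ of $L$
with $|X|=|Z|+1$. If $w\in X$, the contraction removes two edges from $X$. If
$w\notin X$, it removes one, but $X$ is not tight. In both cases $Z$ spans at
most $2|X|-5=2|Z|-3$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:rigid} gives (2)$\Rightarrow$(1). For the other direction
we use induction on the number of vertices of the rigid plane graph $G$. With
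three vertices, $G$ is a triangle. With more, there are two cases.

\emph{Some triangle $T$ has vertices both inside and outside it.} Let $G_1$
consist of $T$ and everything inside, and $G_2$ of $T$ and everything outside.
Both are rigid. Indeed, place the vertices of $G$ generically. After subtracting
a trivial motion, an infinitesimal motion of $G_j$ vanishes on $T$. It then
extends by zero to an infinitesimal motion of $G$, and so it is trivial.

By induction, $G_1$ and $G_2$ can be stretched to pseudo-triangulations. An
orientation-preserving affine map takes the outer triangle of $G_1$ onto the
face $T$ of $G_2$, matching the vertices, and it preserves convex and reflex
angles. Gluing the two drawings, and perturbing slightly to remove any collinear
triples, stretches $G$ to a pseudo-triangulation.

\emph{Every triangle bounds a face.} Let $L$ be a spanning Laman subgraph of
$G$. Let $\Delta$ be the vertex set of the outer face of $G$ if that face is a
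triangle, and any three vertices if it is not. The edge $e$ provided by
Lemma~\ref{lem:contract} lies in a triangle of $G$, but in no triangle bounding
the outer face, so it is collapsible in $G$. The graph $G/e$ has the spanning
Laman subgraph $L/e$, so it is rigid. By induction it can be stretched to a
pseudo-triangulation, and by Lemma~\ref{lem:split} so can $G$.
\end{proof}

\section{Combinatorial pseudo-triangulations}
\label{sec:cpt}

The detailed form of Theorem~\ref{thm:main} in~\cite[Theorem~4]{osss} lists two
more equivalent conditions. One is the existence of a spanning Laman subgraph,
which is covered by Laman's theorem. We now derive the other.

A \emph{combinatorial pseudo-triangulation}, or CPT, is a connected plane graph
with each angle labelled big or small, so that there are three small angles in
each bounded face, none in the outer face, and at most one big angle at each
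vertex. A vertex with a big angle is called pointed, and $x(X)$ denotes the
number of non-pointed vertices in a set $X$. The CPT is \emph{generalized Laman}
if $i(X)\le 2|X|-3+x(X)$ whenever $|X|\ge2$.

\begin{prop}
\label{prop:cpt}
A plane graph $G=(V,E)$ with at least three vertices is rigid if and only if it
can be labelled as a generalized Laman CPT.
\end{prop}

\begin{proof}
If $G$ is rigid, stretch it to a pseudo-triangulation and label the reflex
angles big. The inequality for $X$ follows by applying Lemma~\ref{lem:count} to
those components of $G[X]$ that have an edge.

Conversely, suppose such a labelling is given. The count in
Lemma~\ref{lem:count} yields $m=2n-3+x$, where $x=x(V)$. Define $L$, $X_j$,
$H_j$ and $m_j$ as in the proof of Proposition~\ref{prop:rigid}, but now let
$x_j$ be the number of non-pointed vertices of $G$ that belong to $H_j$ and are
not on its outer face. It suffices to check the two inequalities used
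in~\eqref{eq:rank}.

First, $\sum x_j\le x$. Suppose that $H_1$ and $H_2$ share a vertex $v$. One of
them, say $H_2$, has an edge on the outer face of $H_1\cup H_2$. Then all of
$H_2$ except the point $v$ lies in the outer face of $H_1$, so $v$ is not
counted in $x_1$.

Second, $m_j\le 2|X_j|-3+x_j$. This is clear if $H_j$ is an edge. Otherwise, let
$C$ be its outer cycle. Let $D$ be the part of $G$ on and inside $C$, with $n_D$
vertices and $m_D$ edges, and put $W=V(D)\setminus X_j$. The bounded faces of
$D$ are faces of $G$, and they contain $2m_D-|C|$ angles. Of these,
$3(m_D-n_D+1)$ are small, and each of the $n_D-|C|-x_j-x(W)$ pointed vertices
strictly inside $C$ contributes a big one. Hence
\[
m_D\le 2n_D-3+x_j+x(W).
\]
The generalized Laman inequality for $V\setminus W$ shows that at least
$2|W|+x(W)$ edges have an endpoint in $W$. These edges belong to $D$ but not to
$H_j$, and subtracting them gives the required bound.
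\end{proof}

A separate result of~\cite{osss} is that each individual generalized Laman
labelling can be realized by a drawing. It is not needed for the equivalences
above, and we do not reprove it.

\end{document}
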